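\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\G}{\mathcal{G}}

\title{Integral tests and a Brown--Resnick coupling for the rightmost particles in the catalytic branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give exact integral tests for the upper and lower envelopes of the $k$-th rightmost particle of a Brownian motion branching at the origin, for every supercritical offspring law with finite mean. Under the $L\log L$ condition the tests are explicit, and we determine exactly when the centred front can be coupled so as to coincide, from some time on, with a stationary Brown--Resnick process.
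\end{abstract}

\section{Introduction}

\subsection{Description of the model}

Fix $\beta>0$ and a random variable $\xi\in\{0,1,2,\dots\}$ with mean $m\in(1,\infty)$. A particle leaves $x_0\in\mathbb{R}$ at time $0$ and performs a standard Brownian motion. It dies when its local time at the origin reaches an independent exponential level of rate $\beta$. A number of children distributed as $\xi$ then start from the origin, and each follows the same rule independently. This is the catalytic branching Brownian motion; the binary model is the case $\xi\equiv2$. Throughout,
\[
b:=\beta(m-1),\qquad \lambda:=b^2/2 .
\]

\subsection{Notation and earlier results}

Write $N_t$ for the population at time $t$ and $X^u_t$ for the position of $u\in N_t$. Let $R^k_t$ be the $k$-th largest positive position, or $0$ if there are fewer than $k$, and put $R_t=R^1_t$. Let $P^*$ be the law $P$ of the process conditioned on survival. The additive martingale
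\[
M_t=\e^{-\lambda t}\sum_{u\in N_t}\e^{-b|X^u_t|}
\]
has an almost sure limit $M_\infty$. We write ``i.o.'' for ``for an unbounded set of times $t$''.

In the binary model, where $b=\beta$, Bocharov and Harris \cite{BH14,BH16} proved that $R_t/t\to\beta/2$ and that $R_t-\beta t/2$ converges in law to a Gumbel variable shifted by $\beta^{-1}\log M_\infty$. Bocharov \cite{B20a} obtained the Poisson limit of the front at a fixed time. For other branching rates, limits in law are due to Lalley and Sellke \cite{LS88}, Nishimori and Shiozawa \cite{NS22} and Nishimori \cite{N21}. The speed for general offspring laws is studied in \cite{BW,S18}.

The sharpest almost sure result we know of is Bocharov's theorem \cite{B20b} for the binary model:
\begin{equation}\label{old}
\limsup_{t\to\infty}\frac{R_t-\beta t/2}{\log t}=\frac1\beta,\qquad
\liminf_{t\to\infty}\frac{R_t-\beta t/2}{\log\log t}=-\frac1\beta\qquad\text{a.s.}
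\end{equation}
For spatially homogeneous branching, results of this kind are in \cite{HS09,R13,H15}. For maxima of independent variables, the lower envelope is given by the Robbins--Siegmund criterion \cite{K85}.

\subsection{The main results}

We replace both halves of \eqref{old} by necessary and sufficient conditions. Put
\[
\kappa(t):=\frac{2}{m-1}E\Big[\xi\log^+\big(\xi\e^{-b^2t/4}\big)\Big],\qquad
Y^k_t:=R^k_t-\frac b2t-\frac1b\log M_\infty .
\]
If $E[\xi\log^+\xi]<\infty$, then $M_\infty>0$ $P^*$-a.s.\ (Proposition \ref{growth}) and $\kappa(t)$ decreases to $0$. If $\xi$ is bounded, then $\kappa(t)=0$ for large $t$.

\begin{Theorem}\label{explicit}
Assume $E[\xi\log^+\xi]<\infty$. Let $k\ge1$, and let $f$ and $h\ge1$ be non-decreasing functions. Then $P^*$-almost surely
\begin{align}
R^k_t>\frac b2t+f(t)\ \text{ i.o.}\quad&\Longleftrightarrow\quad\int^\infty\e^{-kbf(t)}\dd t=\infty,\label{up}\\
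Y^k_t<\frac{\kappa(t)-\log h(t)}b\ \text{ i.o.}\quad&\Longleftrightarrow\quad\int^\infty h(t)^{k+1}\e^{-h(t)}\dd t=\infty.\label{low}
\end{align}
Moreover, \eqref{low} remains true for every $h$ after deletion of the term $\kappa(t)$ if and only if $\kappa(t)=O(1/\log t)$.
\end{Theorem}

For example, in the binary model
\[
R_t<\frac\beta2t+\frac1\beta\log\frac{M_\infty}{\log t+a\log\log t}\ \text{ i.o.}\quad\Longleftrightarrow\quad a\le3 ,
\]
and in particular
\[
\liminf_{t\to\infty}\Big(R_t-\frac\beta2t+\frac1\beta\log\log t\Big)=\frac1\beta\log M_\infty\qquad\text{a.s.}
\]
So deterministic lower boundaries obey no zero--one law. The probability that $R_t<\beta t/2-\beta^{-1}\log(c\log t)$ i.o.\ equals $P(M_\infty\le1/c)$.

The $L\log L$ condition is needed only to make the centring explicit. Let $\Lambda_t$ be the total local time spent at the origin by all particles up to time $t$, and define
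\begin{equation}\label{defH}
p_v(x):=\frac{\e^{-x^2/2v}}{\sqrt{2\pi v}},\qquad H_t(x):=\int_0^tp_{t-s}(x)\dd\Lambda_s,\qquad V^k_t:=H_t(R^k_t).
\end{equation}
The function $H_t$ is decreasing on $(0,\infty)$, so $V^k_t$ is small when $R^k_t$ is large.

\begin{Theorem}\label{general}
Assume only $1<m<\infty$. Let $k\ge1$, let $g>0$ be non-increasing and let $h\ge1$ be non-decreasing. Then $P^*$-almost surely
\begin{align}
V^k_t<g(t)\ \text{ i.o.}\quad&\Longleftrightarrow\quad\int^\infty g(t)^k\dd t=\infty,\label{Up}\\
V^k_t>h(t)\ \text{ i.o.}\quad&\Longleftrightarrow\quad\int^\infty h(t)^{k+1}\e^{-h(t)}\dd t=\infty.\label{Low}
\end{align}
\end{Theorem}

By Lemma \ref{regular} below, it follows that \eqref{old} holds for every such offspring law, with $\beta t/2$ replaced by the solution $x$ of $H_t(x)=1$ and $1/\beta$ by $1/b$.

Our last result describes the whole trajectory. Let $(z_i)$ be a Poisson process on $\mathbb{R}$ with intensity $b\e^{-bz}\dd z$, and let $B_i$ be independent Brownian motions. Let $\eta^k_t$ be the $k$-th largest of the numbers $z_i+B_i(t)-bt/2$. The process $(\eta^k_t)_{k\ge1}$ is stationary in $t$, and $\eta^1$ is the Brown--Resnick process \cite{BR77,KSH09}.

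\begin{Theorem}\label{BR}
Assume $E[\xi\log^+\xi]<\infty$, fix $k\ge1$ and work under $P^*$. If $\int^\infty\kappa(t)^2\dd t<\infty$, then an extension of the probability space carries a copy of $(\eta^1,\dots,\eta^k)$, independent of $M_\infty$, such that almost surely
\[
R^i_t=\frac b2t+\frac1b\log M_\infty+\eta^i_t\qquad\text{for all $i\le k$ and all sufficiently large $t$.}
\]
If $\int^\infty\kappa(t)^2\dd t=\infty$, no such coupling exists, even for $k=1$.
\end{Theorem}

Since $\int_0^\infty(a-t)^+(a'-t)^+\dd t\le(aa')^{3/2}$ for $a,a'\ge0$, the coupling exists whenever $E[\xi(\log^+\xi)^{3/2}]<\infty$. The exponent $3/2$ cannot be lowered: $P(\xi>x)\sim x^{-1}(\log x)^{-5/2}$ gives $\kappa(t)\asymp t^{-1/2}$.

\subsection{Outline of the paper}

Section 2 collects facts about excursions and the growth of $\Lambda$ and $H$. In Subsection 3.1 we condition on the zero sets of all particles and couple the front with a Poisson system of excursions. Comparison with a Poisson system goes back to Lalley and Sellke \cite{LS88}; what we need is a coupling that is exact at all large times. Subsections 3.2--3.4 establish the tests for the Poisson system. Subsection 3.5 deduces Theorems \ref{explicit} and \ref{general}, and Subsection 3.6 proves Theorem \ref{BR}.

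The letters $c,C$ denote positive constants that may change from line to line. When we argue for a fixed realisation of $\Lambda$, they may depend on it.

\section{Preliminaries}

\subsection{Excursions}

We use It\^o's excursion theory \cite[Chapter XII]{RY}. Let $\n_s$ be the excursion measure of Brownian motion, with excursions regarded as paths $w$ that start at time $s$, have duration $\zeta$, and vanish outside $(s,s+\zeta)$. Put $q_v(x)=(x/v)p_v(x)$ for $v>0$ and $q_v=0$ for $v\le0$. For $x>0$ and $t>s$,
\[
\n_s(w(t)\in\mathrm{d}x)=q_{t-s}(x)\dd x,\qquad \n_s(w(t)\ge x)=p_{t-s}(x),\qquad \n_s(\sup w\ge1)=\tfrac12 .
\]
The duration is distributed according to $\varpi(\mathrm{d}r)=(2\pi r^3)^{-1/2}\dd r$. Under $\n_s$ the path is strongly Markov and moves as a Brownian motion absorbed at $0$. The absorption time from $x$ has density $v\mapsto q_v(x)$.

Give each label $u$ of the Ulam--Harris tree an independent Brownian motion $B^u$ from $0$, with inverse local time $\tau^u$, an exponential variable $\mathbf{e}_u$ of rate $\beta$, and an offspring number $\xi_u$. If $u$ is born, it follows $B^u$ for time $\tau^u(\mathbf{e}_u)$. The initial particle first runs until its hitting time $T_0$ of the origin. Set
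\[
\G:=\sigma\big(T_0,(\tau^u,\mathbf{e}_u,\xi_u)_u\big).
\]
List the excursions made by all particles as $(w_i)$, with starting times $s_i$ and durations $\zeta_i$. The survival event, $\Lambda$ and the pairs $(s_i,\zeta_i)$ are $\G$-measurable. Given $\G$, the $w_i$ are independent with laws $\n_{s_i}(\cdot\,|\,\zeta=\zeta_i)$. Finally, put
\[
\nu:=\int_0^\infty\n_s\dd\Lambda_s,\qquad\text{so that}\qquad \nu(w(t)\ge x)=H_t(x)\quad(x>0).
\]

\begin{Lemma}\label{moments}
We have $E|N_t|\le2\e^{\lambda t}$ and $E\Lambda_t\le(2/b)\e^{\lambda t}$. The mean measure of $(w_i)$ is $E\nu$. If $\varphi\ge0$ and $E\iint(\varphi+\varphi^2)\dd\varpi\dd\Lambda<\infty$, then
\begin{equation}\label{variance}
E\Big(\sum_i\varphi(s_i,\zeta_i)-\iint\varphi(s,r)\,\varpi(\mathrm{d}r)\dd\Lambda_s\Big)^2=E\iint\varphi(s,r)^2\,\varpi(\mathrm{d}r)\dd\Lambda_s .
\end{equation}
\end{Lemma}

\begin{proof}
Let $L$ be the local time of a Brownian motion from $x_0$. The many-to-one formula gives $E|N_t|=E\e^{bL_t}$ and $E\Lambda_t=E\int_0^t\e^{bL_s}\dd L_s$. The bounds follow because $L_t$ is stochastically at most $|\mathcal{N}(0,t)|$. The mean measure is given by the compensation formula for each $B^u$.

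The contribution of $u$ to the bracket in \eqref{variance} is the integral, up to local time $\mathbf{e}_u$, of a predictable function against the compensated jump measure of $\tau^u$. It is centred given the data of all other labels of the same or earlier generations. The contributions are therefore orthogonal, and \eqref{variance} is the sum of their isometry formulas.
\end{proof}

\subsection{Growth of the total local time}

The truncation in the next proof follows Asmussen's treatment of convergence rates for branching processes \cite{A76}; see also \cite{IM15}.

\begin{Proposition}\label{growth}
If $E[\xi\log^+\xi]<\infty$, then $M_\infty>0$ $P^*$-a.s., and almost surely
\begin{equation}\label{expansion}
A_t:=\frac b2\e^{-\lambda t}\Lambda_t=M_\infty\e^{\kappa(2t)}+O\Big(\frac{\log t}t\Big).
\end{equation}
In particular, $M_\infty$ is $\G$-measurable.
\end{Proposition}

\begin{proof}
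Define $J$ by $|N_t|=1+b\Lambda_t+J_t$. Deaths occur at rate $\beta\dd\Lambda$, so $J$ is the compensated sum of the jumps $\xi_u-1$. Let $F$ be a smooth function of $(s,|x|)$ with $\partial_sF+\frac12\partial_x^2F=0$ for $x\ne0$ and $\partial_xF(s,0+)=-bF(s,0)$. The It\^o--Tanaka formula gives
\begin{equation}\label{ito}
\sum_{u\in N_t}F(t,X^u_t)=F(0,x_0)+\int_0^t\sum_{u\in N_s}\partial_xF(s,X^u_s)\dd X^u_s+\int_0^tF(s,0)\dd J_s .
\end{equation}

\underline{Comparison of $\Lambda$ and $M$.} With $\Phi$ the standard normal distribution function, let
\[
\psi(v,x)=2\Phi\Big(\frac{|x|}{\sqrt v}\Big)-1-2\e^{\lambda v-b|x|}\Phi\Big(\frac{|x|}{\sqrt v}-b\sqrt v\Big).
\]
This function is bounded and extends continuously to $\psi(0,x)=1-2\e^{-b|x|}$. For $x>0$ we have $\partial_x\psi=2b\e^{\lambda v-bx}\Phi(x/\sqrt v-b\sqrt v)\in[0,2b]$. Also $\psi(v,0)$ increases from $-1$ to $0$. Apply \eqref{ito} to $F(s,x)=\psi(t-s,x)$. The left side is $|N_t|-2\e^{\lambda t}M_t$. Integrating the last term by parts, we get
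\begin{equation}\label{LM}
b\Lambda_t=2\e^{\lambda t}M_t+U_t+O\Big(1+\sup_{s\le t}|J_s|\Big),\qquad EU_t^2\le C\e^{\lambda t},
\end{equation}
where $U_t$ is the Brownian integral. By Borel--Cantelli, $|U_t|\le\e^{3\lambda t/4}$ for all large $t$ in the grid $\{\sqrt i:i\ge1\}$.

\underline{Truncation.} The function $K(s)=\e^{\lambda s}/(1+\lambda s)$ increases from $1$. Let $r$ be its inverse, with $r(0):=0$. Then $r(\xi)\le C(1+\log^+\xi)$. Call a death at time $s$ large if $\xi_u>K(s)$, and put $\varepsilon(s)=E[\xi-1;\xi>K(s)]$. This function is non-increasing and integrable, so $\varepsilon(s)=o(1/s)$. The expected number of large deaths is at most
\[
C\sum_j\e^{\lambda j}P(\xi>K(j))\le CE\big[\xi(1+r(\xi))\big]<\infty .
\]
Let $J'$ be the compensated sum of the other jumps. Then $J_t-J'_t+\beta\int_0^t\varepsilon\dd\Lambda$ is eventually constant. The martingale $\int(1+s)\e^{-\lambda s}\dd J'_s$ has second moment at most
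\[
C\sum_j(1+j)^2\e^{-\lambda j}E\big[(\xi-1)^2;\xi\le K(j+1)\big]\le C+CE\big[\xi(1+r(\xi))\big]<\infty .
\]
Formula \eqref{ito} with $F=\e^{-\lambda s-b|x|}$ gives $M_t=M'_t+\int_0^t\e^{-\lambda s}\dd(J-J')_s$. Here $\int(1+s)\dd M'_s$ is bounded in $L^2$, because the Brownian part of $M'$ has bracket at most $b^2\int\e^{-2\lambda s}|N_s|\dd s$. Integration by parts and Kronecker's lemma now give
\begin{equation}\label{tailM}
J'_t=o(\e^{\lambda t}/t),\qquad M_t-M_\infty=\beta\int_t^\infty\varepsilon(s)\e^{-\lambda s}\dd\Lambda_s+o(1/t).
\end{equation}
The expected total variation of $M-M'$ is at most $2\beta E\int\varepsilon(s)\e^{-\lambda s}\dd\Lambda_s<\infty$, so $M$ is uniformly integrable. Hence $P(M_\infty=0)<1$. This probability is a fixed point of the generating function of $\xi$, so it equals the extinction probability.

\underline{The expansion.} Kronecker's lemma gives $\int_0^t\varepsilon\dd\Lambda=o(\e^{\lambda t})$, so $J_t=o(\e^{\lambda t})$. By \eqref{LM} on the grid, $A$ is bounded. It follows that
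\[
\int_0^t\varepsilon\dd\Lambda\le\varepsilon(0)\Lambda_{t/2}+\varepsilon(t/2)\Lambda_t=o(\e^{\lambda t}/t),
\]
so $J_t=o(\e^{\lambda t}/t)$. By \eqref{tailM}, $M$ varies by $o(1/t)$ on $[t,t+1]$. The grid has mesh $O(1/t)$ and $\Lambda$ is monotone, so \eqref{LM} yields $A_t=M_t+O(1/t)$ for all large $t$.

Now $\e^{-\lambda s}\dd\Lambda_s=bA_s\dd s+(2/b)\dd A_s$ and $\int_t^\infty\varepsilon\dd A=O(\varepsilon(t))$. Therefore
\[
A_t=M_\infty+\beta b\int_t^\infty\varepsilon(s)A_s\dd s+O(1/t).
\]
Without the error term this equation is solved by $M_\infty\exp(\beta b\int_t^\infty\varepsilon)$. Subtract the two equations and take the supremum over $[t,\infty)$, with $t$ so large that $\beta b\int_t^\infty\varepsilon<\frac12$. This shows that $A_t$ differs from that solution by $O(1/t)$.

Finally, $\lambda r(\xi)=\log\xi+\log(1+\lambda r(\xi))$ for $\xi\ge1$, and $\log(1+\lambda r)/r$ is decreasing. Hence
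\[
\int_t^\infty\varepsilon=E\big[(\xi-1)(r(\xi)-t)^+\big]=\lambda^{-1}E\big[\xi(\log\xi-\lambda t)^+\big]+O\Big(\frac{\log t}t\Big).
\]
Since $\beta b/\lambda=2/(m-1)$, this proves \eqref{expansion}.
\end{proof}

\begin{Proposition}\label{rough}
If $1<m<\infty$, then $t^{-1}\log\Lambda_t\to\lambda$ $P^*$-a.s.
\end{Proposition}

\begin{proof}
The upper bound follows from Lemma \ref{moments} and Borel--Cantelli. For the lower bound, keep only the first $l$ children of each particle and apply Proposition \ref{growth} to the resulting subsystem. As $l\to\infty$, its growth rate increases to $\lambda$, and its survival event increases, up to a null set, to that of the full system.
\end{proof}

The function $\kappa$ is convex and decreases to $0$, so its right derivative is monotone, integrable and $o(1/t)$. Consequently
\[
\rho(t):=\sqrt t\,|\kappa'(t/2)|+\frac{\log t}t\qquad\text{satisfies}\qquad\rho(t)=o(t^{-1/2}),\quad\sum_n\rho(n)^2<\infty .
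\]

\begin{Proposition}\label{Hasymp}
If \eqref{expansion} holds with $M_\infty>0$, then uniformly in $|y|\le\sqrt t$,
\[
H_t(bt/2+y)=M_\infty\e^{\kappa(t)-by}\big(1+O(\rho(t))\big).
\]
\end{Proposition}

\begin{proof}
Put $x=bt/2+y$. Integration by parts gives $H_t(x)=\e^{-by}\int_0^tA_{t-v}\chi(v)\dd v$, where
\[
\chi(v)=\frac2b\e^{bx-\lambda v}\partial_vp_v(x)=\frac1b\Big(\frac{x^2}{v^2}-\frac1v\Big)\frac{\e^{-(x-bv)^2/2v}}{\sqrt{2\pi v}} .
\]
Since $\int_0^\infty\e^{-\lambda v}p_v(x)\dd v=\e^{-bx}/b$, we have $\int_0^\infty\chi=1$. The integral of $|\chi|$ over $\{|v-t/2|>t/4\}$ is $O(\e^{-ct})$. On the complementary set, $|\chi(v)|\le Ct^{-1/2}\e^{-c(v-t/2)^2/t}$ and
\[
|A_{t-v}-M_\infty\e^{\kappa(t)}|\le C|\kappa'(t/2)|\,|v-t/2|+Ct^{-1}\log t .
\]
Integrating gives the claim.
\end{proof}

\subsection{Level curves of $H$}

\begin{Lemma}\label{regular}
Let $\Lambda$ be any continuous non-decreasing function with $\Lambda_0=0$ and $t^{-1}\log\Lambda_t\to\lambda$.
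\begin{enumerate}
\item[(a)] Let $t\to\infty$ and $x/t\to b/2$. For each $\delta>0$, the range $|s-t/2|>\delta t$ contributes $o(H_t(x))$ to \eqref{defH}. Moreover,
\[
\log H_t(x)=o(t),\qquad\partial_x\log H_t(x)\to-b,\qquad\partial_t\log H_t(x)\to\lambda .
\]
\item[(b)] For large $t$ and $h\in[t^{-2},t]$, the equation $H_t(x)=h$ has a unique positive solution $x_t(h)$. Uniformly in such $h$,
\[
x_t(h)/t\to b/2,\qquad\partial_tx_t(h)\to b/2,\qquad h\,\partial_hx_t(h)\to-1/b .
\]
\item[(c)] If $x\ge2bt/5$, $x'>0$ and $d\ge0$, then
\[
\nu\big(w(t)\ge x,\ w(t+d)\ge x'\big)\le CH_t(x)\exp\Big(\frac{b^2d}{32}-\frac b4(x'-x)\Big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Put
\[
\phi(\sigma)=\lambda\sigma-\frac{b^2}{8(1-\sigma)}=-\frac{b^2(2\sigma-1)^2}{8(1-\sigma)} .
\]
For large $t$, both $p_v(x)$ and $v^{-2}p_v(x)$ increase in $v\in(0,t]$. So the integral of $t^2(t-s)^{-2}p_{t-s}(x)\dd\Lambda_s$ over $[\sigma t,(\sigma+\epsilon)t]$ is at most $\exp\{t(\phi(\sigma)+\lambda\epsilon+o(1))\}$. Restricting \eqref{defH} to $[t/2,(\frac12+\epsilon)t]$ gives $H_t(x)\ge\exp\{t(\phi(\frac12+\epsilon)+o(1))\}$.

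As $\epsilon$ is arbitrary, $\log H_t(x)=o(t)$. Also, the range $|s-t/2|>\delta t$ is exponentially negligible, even with the weight $t^2(t-s)^{-2}$. The two logarithmic derivatives are the averages of $-x/v$ and $x^2/(2v^2)-1/(2v)$, where $v=t-s$, under the normalised integrand of \eqref{defH}. This proves (a).

For $x,y>0$ we have
\begin{equation}\label{overshoot}
H_t(x+y)\le\e^{-xy/t}H_t(x),
\end{equation}
since the same inequality holds for each $p_v$ with $v\le t$. Together with $\log H_t(bt/2)=o(t)$, this gives $x_t(h)/t\to b/2$. The rest of (b) follows by implicit differentiation.

For (c), the Markov property and Chernoff's bound with parameter $b/4$ bound the left side by $\int_{\{w(t)\ge x\}}\exp\{\frac b4(w(t)-x')+b^2d/32\}\,\nu(\mathrm{d}w)$. Now use \eqref{overshoot} and $x/t\ge2b/5>b/4$.
\end{proof}

\section{Proof of the main results}

\subsection{Coupling with a Poisson system}

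Put $\gamma=12b/25$. We shall use that $\gamma<b/2$, $9\gamma^2/4>\lambda$ and $2\gamma^2>\lambda/2$.

\begin{Proposition}\label{cox}
Let $1<m<\infty$. An extension of the probability space carries a point process $\Pi$ that, given $\G$, is Poisson with intensity $\nu$ and has the following property. Almost surely, for all large $t$, the configurations $(X^u_t)_{u\in N_t}$ and $(w(t))_{w\in\Pi}$ agree on $[\gamma t,\infty)$.
\end{Proposition}

\begin{proof}
Block $j$ consists of the excursions starting in $[j,j+1)$. In both systems, all excursions of a given block have ended after a finite time, so we may restrict to large $j$. Say that $w$ \emph{crosses} at time $t$ if $w(t)\ge\gamma t$. Let $\mathcal{E}_j$ be the set of continuous $\omega:[j+2,3j]\to(0,\infty)$ that cross at some time and satisfy $1\le\omega(3j)\le3\gamma j$. If an excursion of block $j$ restricts to an element of $\mathcal{E}_j$, we call this restriction its \emph{piece}.

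\underline{Only the pieces matter.} Call an excursion of block $j$ \emph{bad} if one of the following occurs:
\begin{enumerate}
\item[(1)] it crosses before time $j+2$;
\item[(2)] it crosses at or after time $3j$;
\item[(3)] it crosses and then falls to level $1$ by time $3j$.
\end{enumerate}
An excursion that crosses and is not bad has a piece, and all its crossings occur within that piece.

Apply the strong Markov property at the hitting time of level $1$, which is at least $j$. The $\n_s$-measure of (1) is then at most $C\e^{-cj^2}$. By the exponential martingale with parameter $\theta$, the $\n_s$-measure of crossing at some time $t\ge t_1$ is at most
\begin{equation}\label{cross}
\e^\theta\exp\Big\{-\inf_{t\ge t_1}\Big(\theta\gamma t-\frac{\theta^2}2(t-j)\Big)\Big\}.
\end{equation}
This bound remains valid if the path is continued as a Brownian motion after its return to $0$. Taking $\theta=3\gamma/2$ and $t_1=3j$ bounds the measure of (2) by $C\e^{-9\gamma^2j/4}$. Taking $\theta=2\gamma$ and $t_1=j$ bounds the measure of crossing at all by $C\e^{-2\gamma^2j}$. After crossing, (3) requires a fall of $\gamma j-1$ within time $2j$, which has probability at most $C\e^{-\gamma^2j/4}$.

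Thus $\n_s(\text{bad})\le C\e^{-9\gamma^2j/4}$. By Lemma \ref{moments}, each system has only finitely many bad excursions. It remains to make the pieces agree for all large $j$.

\underline{Coupling the pieces.} Let $Q_j$ be the restriction to $\mathcal{E}_j$ of the law of Brownian motion started at time $j+2$ from Lebesgue measure on $(0,\infty)$. Write $x=\omega(j+2)$ and $y=\omega(3j)$. Under $\n_s(\cdot\,|\,\zeta=r)$ the piece has $Q_j$-density
\[
\varphi_\omega(s,r)=\sqrt{2\pi r^3}\,q_{j+2-s}(x)\,q_{s+r-3j}(y),
\]
and under $\n_s$ it has density $\int\varphi_\omega(s,r)\,\varpi(\mathrm{d}r)=q_{j+2-s}(x)$. We have $q_v(x)\le2^{3/2}q_2(x)$ for $v\in[1,2]$, and $1\le y\le3\gamma j$. Hence
\begin{equation}\label{phi2}
\int\varphi_\omega(s,r)^2\,\varpi(\mathrm{d}r)\le Cq_2(x)^2\int_0^\infty(v+2j)^{3/2}\frac{y^2}{v^3}\e^{-y^2/v}\dd v\le Cj^2q_2(x)^2 .
\end{equation}
The exponential martingale also gives
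\[
a_j:=\int q_2(x)\,Q_j(\mathrm{d}\omega)\le\e^{-2\gamma^2j}\int_0^\infty q_2(x)\e^{2\gamma x}\dd x\le C\e^{-2\gamma^2j}.
\]

Given $\G$, the excursions $w_i$ of block $j$ have pieces independently, with probabilities $\alpha_i=\int\varphi_\omega(s_i,\zeta_i)\,Q_j(\mathrm{d}\omega)$. Replacing each Bernoulli variable by a Poisson variable of the same mean costs at most $\sum_i\alpha_i^2$ in total variation. Two Poisson processes differ in total variation by at most the $L^1$ distance of their intensities. So, given $\G$, the pieces of block $j$ in the two systems can be coupled with failure probability at most
\[
D_j=\sum_i\alpha_i^2+\int\Big|\sum_i\varphi_\omega(s_i,\zeta_i)-\int_j^{j+1}q_{j+2-s}(x)\dd\Lambda_s\Big|\,Q_j(\mathrm{d}\omega),
\]
the sums being over block $j$. For the first term use Minkowski's inequality, \eqref{phi2} and Lemma \ref{moments}. For the second use Cauchy--Schwarz, \eqref{variance} and \eqref{phi2}. We obtain
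\[
ED_j\le C\e^{\lambda j}j^2a_j^2+C\e^{\lambda j/2}ja_j ,
\]
which is summable.

Given $\G$, the blocks are independent in both systems. Couple them independently, and then sample the rest of $\Pi$ from its conditional law given its pieces. By Borel--Cantelli, the pieces agree for all large $j$.
\end{proof}

In the next three subsections $\Lambda$ is a fixed function as in Lemma \ref{regular}, and $\Pi$ is Poisson with intensity $\nu$. Let $R^k_t(\Pi)$ be the $k$-th largest positive value of $w(t)$, $w\in\Pi$, or $0$ if there are fewer than $k$. Put $\tilde V_t=H_t(R^k_t(\Pi))$. Deleting finitely many blocks does not change $\tilde V_t$ for large $t$. By Kolmogorov's zero--one law, the events ``$\tilde V_t<g(t)$ i.o.'' and ``$\tilde V_t>h(t)$ i.o.'' therefore have probability $0$ or $1$.

\subsection{The test \eqref{Up} for the Poisson system}

\begin{Proposition}\label{Pup}
Almost surely, $\tilde V_t<g(t)$ i.o.\ if and only if $\int^\infty g^k=\infty$.
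\end{Proposition}

\begin{proof}
\underline{Convergent case.} We may replace $g$ by $g\vee t^{-2}$. Put $x=x_n(g(n))$. If $\tilde V_t<g(t)$ for some $t\in[n,n+1]$, then by Lemma \ref{regular}(b) at least $k$ excursions visit $[x,\infty)$ during $[n,n+1]$. After such a visit, the probability of being in $[x,\infty)$ at time $n+1$ is at least $1/3$. So these excursions have $\nu$-measure at most $3H_{n+1}(x)\le Cg(n)$. The event thus has probability at most $Cg(n)^k$, and Borel--Cantelli applies.

\underline{Divergent case.} Since $\tilde V_t\ge t^{-2}$ eventually, we may replace $g$ by $(g\wedge1)\vee t^{-2}$. Let $Z_n$ count the $w\in\Pi$ with $w(n)>x_n(g(n))$. It is Poisson with mean $g(n)$, so $P(Z_n\ge k)\ge cg(n)^k$.

For $l>n$ we have $x_l(g(l))\ge x_n(g(n))+2b(l-n)/5$. By Lemma \ref{regular}(c), the excursions counted by both $Z_n$ and $Z_l$ have measure at most $Cg(n)\e^{-c(l-n)}$. If $Z_n,Z_l\ge k$, then for some $0\le i\le k$ there are at least $i$ common excursions and at least $k-i$ belonging to each count alone. These three numbers are independent and Poisson, so
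\[
P(Z_n\ge k,\ Z_l\ge k)\le g(n)^kg(l)^k+Cg(n)^k\e^{-c(l-n)} .
\]
By the Kochen--Stone lemma, $Z_n\ge k$ infinitely often with positive probability. The zero--one law completes the proof.
\end{proof}

\subsection{The convergent half of \eqref{Low} for the Poisson system}

\begin{Proposition}\label{Plow1}
If $\int^\infty h^{k+1}\e^{-h}<\infty$, then almost surely $\tilde V_t\le h(t)$ for all large $t$.
\end{Proposition}

\begin{proof}
We have $h(t)\to\infty$, and we may replace $h$ by $h\wedge2\log t$. Fix a large $n$, write $h_n=h(n)$, and cut $[n,n+1]$ into $\lceil h_n^2\rceil$ intervals of equal length $\delta\le h_n^{-2}$.

Let $[t,t+\delta]$ be one of them, and put $z=x_{t+\delta}(h_n)\le x_t(h_n)+b\delta$. Suppose that $\tilde V_{t'}>h(t')$ for some $t'$ in this interval. Then fewer than $k$ excursions stay in $[z,\infty)$ throughout the interval. By Lemma \ref{regular}, $H_t(x_t(h_n)+y)\ge h_n(1-2by)$ for all $y\ge0$; this is trivial for $y\ge1/(2b)$. By the Markov property and the reflection principle, the excursions that stay in $[z,\infty)$ have measure
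\[
E\,H_t\big(z+|\mathcal{N}(0,\delta)|\big)\ge h_n\big(1-2b(b\delta+\sqrt\delta)\big)\ge h_n-C .
\]
So the probability that $\Pi$ contains fewer than $k$ of them is at most $Ch_n^{k-1}\e^{-h_n}$. Summing over the intervals gives $Ch_n^{k+1}\e^{-h_n}$, which is summable in $n$.
\end{proof}

\subsection{The divergent half of \eqref{Low} for the Poisson system}

\begin{Proposition}\label{Plow2}
If $\int^\infty h^{k+1}\e^{-h}=\infty$, then almost surely $\tilde V_t>h(t)$ i.o.
\end{Proposition}

\begin{proof}
Let $\hat h=(h\vee\frac12\log t)\wedge2\log t$. The integral also diverges for $\hat h$. Indeed, if $h(t)\le\frac12\log t$ for arbitrarily large $t$, then the integral over $[t/2,t]$ is at least $c\sqrt t$ for these $t$. Otherwise $\hat h\le h$ eventually. By Proposition \ref{Plow1}, $\tilde V_t\le2\log t$ eventually, so for large $t$ the inequality $\tilde V_t>\hat h(t)$ implies $\tilde V_t>h(t)$. We may therefore assume $\frac12\log t\le h(t)\le2\log t$.

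Put $x(t)=x_t(h(t))$ and $\mathcal{W}_t=\{w:w(t)\ge x(t)\}$. Then
\[
\mathcal{B}_t:=\{\tilde V_t>h(t)\}=\{\Pi(\mathcal{W}_t)<k\},\qquad P(\mathcal{B}_t)\asymp h(t)^{k-1}\e^{-h(t)} .
\]
We bound $P(\mathcal{B}_t\cap\mathcal{B}_{t'})$ for large $t$ and $t'=t+d>t$.

\underline{Case $d\ge h(t)$.} Here $h(t')/h(t)\le4(1+d)$, so Lemma \ref{regular}(b) gives
\[
x(t')-x(t)\ge\frac{2b}5d-\frac2b\log(4+4d).
\]
By Lemma \ref{regular}(c), $\nu(\mathcal{W}_t\cap\mathcal{W}_{t'})\le Ch(t)\sqrt{1+d}\,\e^{-cd}\le C$. By independence on disjoint sets,
\[
P\big(\Pi(\mathcal{W}_t\setminus\mathcal{W}_{t'})<k\big)\,\e^{-\nu(\mathcal{W}_t\cap\mathcal{W}_{t'})}\le P(\mathcal{B}_t),
\]
and likewise with $t$ and $t'$ exchanged. Hence
\begin{equation}\label{far}
P(\mathcal{B}_t\cap\mathcal{B}_{t'})\le P\big(\Pi(\mathcal{W}_t\setminus\mathcal{W}_{t'})<k\big)P\big(\Pi(\mathcal{W}_{t'}\setminus\mathcal{W}_t)<k\big)\le CP(\mathcal{B}_t)P(\mathcal{B}_{t'}).
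\end{equation}

\underline{Case $d<h(t)$.} The set $\mathcal{W}'=\{w:w(t')\ge x_{t'}(h(t))\}$ is contained in $\mathcal{W}_{t'}$ and has the same measure as $\mathcal{W}_t$. So
\[
\nu(\mathcal{W}_{t'}\setminus\mathcal{W}_t)\ge\nu(\mathcal{W}'\setminus\mathcal{W}_t)=\nu(\mathcal{W}_t\setminus\mathcal{W}').
\]
Put $\delta=1\wedge\sqrt d$. Since $x_{t'}(h(t))\ge x(t)$, an excursion lies in $\mathcal{W}_t\setminus\mathcal{W}'$ if $w(t)\in[x(t),x(t)+\delta)$ and it then either is absorbed by time $t'$ or has $w(t')\le w(t)-\sqrt d$. By Lemma \ref{regular}(a), these excursions have measure at least $c\Phi(-1)h(t)\delta$. Therefore
\begin{equation}\label{near}
P(\mathcal{B}_t\cap\mathcal{B}_{t'})\le P(\mathcal{B}_t)\,P\big(\Pi(\mathcal{W}_{t'}\setminus\mathcal{W}_t)<k\big)\le CP(\mathcal{B}_t)\e^{-ch(t)(1\wedge\sqrt d)} .
\end{equation}
In this case $h(t')\le5h(t)$, and so
\[
\int_t^{t+h(t)}h(t')^2\e^{-ch(t)(1\wedge\sqrt{t'-t})}\dd t'\le C .
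\]

Now let $I=\int_T^{T'}h(t)^2\mathbf{1}_{\mathcal{B}_t}\dd t$. By \eqref{far} and \eqref{near}, $EI^2\le C(EI+(EI)^2)$. For every large $T$ we can choose $T'$ with $EI\ge1$. Then $P(I>0)\ge(EI)^2/EI^2\ge c$, with $c$ independent of $T$. Thus $\mathcal{B}_t$ occurs i.o.\ with positive probability, and hence almost surely.
\end{proof}

\subsection{Proof of Theorems \ref{general} and \ref{explicit}}

\begin{proof}[Proof of Theorem \ref{general}]
Condition on $\G$. On survival, Proposition \ref{rough} shows that $\Lambda$ satisfies the hypothesis of Lemma \ref{regular}. By Proposition \ref{Plow1}, $R^k_t(\Pi)\ge x_t(2\log t)>\gamma t$ for large $t$. Proposition \ref{cox} then gives
\begin{equation}\label{same}
R^i_t=R^i_t(\Pi)\qquad\text{for all $i\le k$ and all large $t$.}
\end{equation}
The theorem follows from Propositions \ref{Pup}--\ref{Plow2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
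By Theorem \ref{general}, $t^{-2}\le V^k_t\le2\log t$ for large $t$. Proposition \ref{Hasymp} and the monotonicity of $H_t$ imply first that $|R^k_t-bt/2|\le\sqrt t$, and then that
\begin{equation}\label{VY}
V^k_t=\e^{\kappa(t)-bY^k_t}\big(1+o(t^{-1/2})\big)=\e^{\kappa(t)-bY^k_t}+o(1).
\end{equation}
Applying \eqref{Up} to $g=a\e^{-bf}$ for all rational $a>0$ gives \eqref{up}. Convergence of the integral in \eqref{Low} is unaffected when $h$ is replaced by $(h+a)\vee1$ for a constant $a$. So \eqref{Low} and \eqref{VY} give \eqref{low}.

If $\kappa(t)=O(1/\log t)$, then \eqref{VY} gives $V^k_t=\e^{-bY^k_t}+O(1)$. The same argument then proves \eqref{low} without $\kappa$.

Otherwise, choose large times $t_n\ge2t_{n-1}$ with $\kappa(t_n)\log t_n\ge n$. Let $h_n\ge\log t_n$ solve $t_nh_n^{k+1}\e^{-h_n}=1$, and set $h=h_n$ on $(t_{n-1},t_n]$. Each of these intervals contributes at least $\frac12$ to the integral, which therefore diverges. On $(t_{n-1},t_n]$ we have $h\e^\kappa\ge h_n+n=:\tilde h$. The integral for $\tilde h$ is at most $\sum_n(1+n)^{k+1}\e^{-n}<\infty$. By \eqref{low}, for large $t$,
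\[
bY^k_t\ge\kappa(t)-\log\tilde h(t)\ge-\log h(t).
\]
So the test without $\kappa$ fails for this $h$.
\end{proof}

\subsection{Proof of Theorem \ref{BR}}

Condition on $\G$, on survival, and write $W=M_\infty$. Put $\bar\Lambda_t=(2/b)W(\e^{\lambda t}-1)$, and let $\bar\Pi$ be Poisson with intensity $\bar\nu=\int\n_s\dd\bar\Lambda_s$. By \eqref{same}, we may work with $\Pi$ in place of the branching system. We first show that $\bar\Pi$ can likewise stand in for the Brown--Resnick system.

\begin{Lemma}\label{free}
There is a coupling under which $R^i_t(\bar\Pi)=bt/2+b^{-1}\log W+\eta^i_t$ for all $i\le k$ and all large $t$.
\end{Lemma}

\begin{proof}
The paths $z_i+b^{-1}\log W+B_i$ form a Poisson process whose mean density at time $s$ is $Wb\e^{\lambda s-bx}$. Their mean local time at $0$ is therefore $\bar\Lambda$, and their excursions have mean measure $\bar\nu$. Only finitely many paths start above $0$, and these hit $0$ in finite time. As in the proof of Proposition \ref{cox}, there are finitely many bad excursions, so it suffices to couple the pieces.

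If a piece from block $j$ is followed by another piece of the same path, then the path crosses after time $3j$. By \eqref{cross} for the continued path, the expected number of pieces followed by another is at most $C\sum_j\e^{(\lambda-9\gamma^2/4)j}<\infty$. So the paths with more than one piece carry a finite expected number of pieces.

By the mapping theorem, the pieces of the remaining paths form a Poisson process. Its intensity is that of the pieces of $\bar\Pi$, less a finite measure. Adding an independent Poisson process with this finite intensity, we obtain a coupling in which the two systems agree above $\gamma t$ for large $t$. Finally, $R^k_t(\bar\Pi)>\gamma t$ eventually by Proposition \ref{Plow1}.
\end{proof}

\begin{Proposition}\label{TV}
If $\int^\infty\kappa^2<\infty$, then the total variation distance between the laws of $(R^i_t(\Pi))_{i\le k,\,t\ge T}$ and $(R^i_t(\bar\Pi))_{i\le k,\,t\ge T}$ tends to $0$ as $T\to\infty$.
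\end{Proposition}

\begin{proof}
By \eqref{expansion}, the numbers $\delta_j=\sup_{s\in[j,j+1]}\e^{-\lambda s}|\Lambda_s-\bar\Lambda_s|$ are square summable.

Fix $j_1$. In both systems delete the blocks $j<j_1$. For $j\ge j_1$, keep only the excursions of block $j$ that are positive at time $j+2$, and restrict them to $[j+2,\infty)$. As there are finitely many bad excursions, this does not change the $k$ highest positions at large times. We keep the names $\Pi,\bar\Pi$ and call the new intensities $\mu,\bar\mu$.

On block $j$, each intensity is the law of an absorbed Brownian motion started at time $j+2$. The initial density is $\ell_j(x)=\int_j^{j+1}q_{j+2-s}(x)\dd\Lambda_s$ for $\mu$, and the analogous $\bar\ell_j(x)$ for $\bar\mu$. Since $v\mapsto q_v(x)$ is unimodal, integration by parts gives $|\ell_j-\bar\ell_j|\le C\delta_j\e^{\lambda j}q_2(x)$. Direct integration gives $\bar\ell_j\ge c\e^{\lambda j}q_2(x)/(1+x^2)$. Writing $\mathrm{d}\mu/\mathrm{d}\bar\mu=1+\Delta$, we therefore have, on block $j$,
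\begin{equation}\label{chi}
\Delta^2\,\bar\ell_j(x)\le C\delta_j^2\e^{\lambda j}(1+x^2)q_2(x).
\end{equation}

\underline{An entropy bound.} We reveal only those paths that are at some time among the $k$ highest. This is a stopping set argument in the sense of \cite{Z99}.

Fix integers $T<T'$. Only finitely many blocks matter on $[T,T']$, so we may take $\mu$ and $\bar\mu$ to be finite. For a configuration $\pi$, let
\[
\Gamma(\pi)=\big\{\omega:\ \omega(t)>0\text{ and }\omega(t)\ge R^k_t(\pi)\text{ for some }t\in[T,T']\big\}.
\]
The configuration $\Pi\cap\Gamma(\Pi)$ determines the $k$ highest positions on $[T,T']$. It equals $\pi$ exactly when $\pi\subset\Pi$, $\pi\subset\Gamma(\pi)$, and $\Pi\setminus\pi$ has no point in $\Gamma(\pi)$. By the Mecke formula \cite[Chapter 4]{LP}, its law on $l$-point configurations is
\[
\mathbf{1}_{\{\pi\subset\Gamma(\pi)\}}\,\e^{-\mu(\Gamma(\pi))}\,\mu^{\otimes l}(\mathrm{d}\pi)/l!\,.
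\]
The logarithm of its density with respect to the law of $\bar\Pi\cap\Gamma(\bar\Pi)$ is thus
\[
\sum_{\omega\in\pi}\log(1+\Delta(\omega))-\int_{\Gamma(\pi)}\Delta\dd\bar\mu .
\]
Note that $\omega\in\Gamma(\Pi\cup\{\omega\})$ if and only if $\omega\in\Gamma(\Pi)$. A second use of the Mecke formula shows that the relative entropy is
\begin{equation}\label{KL}
E\int_{\Gamma(\Pi)}\big((1+\Delta)\log(1+\Delta)-\Delta\big)\dd\bar\mu\le\int P(\omega\in\Gamma(\Pi))\,\Delta(\omega)^2\,\bar\mu(\mathrm{d}\omega).
\end{equation}

\underline{Estimating the right side.} Take $T$ large, depending on $j_1$. The constants below do not depend on $j_1$, $T$ or $T'$. Let $T\le n<T'$ and $0\le y\le(2/b)\log n$. By Lemma \ref{regular}(a) and Proposition \ref{Hasymp}, the paths that are above $bn/2-y+1$ at time $n$ have $\mu$-measure at least $c\e^{by}$. A fixed proportion of them do not fall by $1$ during $[n,n+1]$. Hence
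\[
P\Big(\min_{[n,n+1]}R^k(\Pi)\le\frac{bn}2-y\Big)\le C\exp(-c\e^{by}).
\]
For larger $y$ this probability is at most $C\e^{-cn^2}$, by monotonicity. So for all $z\ge0$,
\[
P\Big(\min_{[n,n+1]}R^k(\Pi)\le z\Big)\le C\big(1\wedge\e^{2b(z-bn/2)}\big).
\]

Consider a path of block $j$ started from $x$, and put $a=x-b(j+2)/2$. Let $B$ be a Brownian motion and $G$ an independent copy of $\max_{[0,1]}B$. Summing over $n=j+2+l$, the average of $P(\omega\in\Gamma(\Pi))$ over this path is at most
\[
C\sum_{l\ge0}E\Big[1\wedge\e^{2b(a+G+B_l-bl/2)}\Big]
=C\e^{ba}\,E\Big[\e^{bG}\sum_{l\ge0}\e^{-b|a+G+B_l+bl/2|}\Big]\le C\e^{bx-\lambda j}.
\]
The equality uses $1\wedge\e^{2bz}=\e^{bz-b|z|}$ and the Cameron--Martin formula. The last inequality holds because a random walk with positive drift visits each unit interval a bounded expected number of times.

Combining this with \eqref{chi}, we bound \eqref{KL} by $C\sum_{j\ge j_1}\delta_j^2$. Apply Pinsker's inequality, and let $T'\to\infty$, then $T\to\infty$, then $j_1\to\infty$.
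\end{proof}

\begin{proof}[Proof of Theorem \ref{BR}]
\underline{The case $\int^\infty\kappa^2<\infty$.} Combine \eqref{same}, Lemma \ref{free} and Proposition \ref{TV}, and integrate over $\G$. With $\eta$ independent of $M_\infty$, the total variation distance between the laws of
\[
\big(M_\infty,(Y^i_t)_{i\le k,\,t\ge T}\big)\qquad\text{and}\qquad\big(M_\infty,(\eta^i_t)_{i\le k,\,t\ge T}\big)
\]
tends to $0$.

Goldstein's theorem \cite{G79} states that two random sequences in a Polish space can be coupled to agree from some finite index on if and only if the total variation distance between the laws of their tails tends to $0$. Apply it to the sequences whose $n$-th term consists of $M_\infty$ and the $k$ paths on $[n,n+1]$. In the resulting coupling the two copies of $M_\infty$ coincide, so $\eta$ is independent of $M_\infty$.

\underline{The case $\int^\infty\kappa^2=\infty$.} Now $K_N:=\sum_{n\le N}\kappa(n)^2\to\infty$. For a process $Z$, define
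\[
S_N(Z)=\frac1{K_N}\sum_{n\le N}\kappa(n)\big(\mathbf{1}_{\{Z_n\le0\}}-\e^{-1}\big).
\]
Changing finitely many values of $Z$ does not affect the limiting behaviour of $S_N(Z)$.

Given $\G$, take $Z_n=R^1_n(\Pi)-bn/2-b^{-1}\log W$. By Proposition \ref{Hasymp},
\[
P(Z_n\le0)=\exp\big(-\e^{\kappa(n)}+O(\rho(n))\big)=\e^{-1}-\e^{-1}\kappa(n)(1+o(1))+O(\rho(n)).
\]
Also $\sum_{n\le N}\kappa(n)\rho(n)=O(\sqrt{K_N})$ by Cauchy--Schwarz. So $ES_N(Z)\to-\e^{-1}$.

The covariance of the indicators of $\{Z_n\le0\}$ and $\{Z_l\le0\}$ lies between $0$ and $\e^{\alpha}-1$, where $\alpha$ is the measure of the excursions that violate both conditions. By Lemma \ref{regular}(c), $\alpha\le C\e^{-c|l-n|}$. Hence $\operatorname{Var}S_N(Z)=O(1/K_N)$. By \eqref{same}, $S_N(Y^1)\to-\e^{-1}$ in probability.

The function $\bar\Lambda$ satisfies \eqref{expansion} with $\kappa$ replaced by $0$. The same computation for $\bar\Pi$, together with Lemma \ref{free}, therefore gives $S_N(\eta^1)\to0$ in probability. So $Y^1$ and $\eta^1$ cannot agree at all large times.
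\end{proof}

\end{document}
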